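# Chiral Logarithms in the Meson Mass of 2-Dimensional QCD on the Light Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-flavor $SU(N)$ QCD in two dimensions is studied in the light front Tamm-Dancoff truncation to at most $n+1$ quark-antiquark pairs. We prove that, as the quark mass $m$ tends to zero, the ground state mass obeys

$$
M_n^2=\frac{2\pi}{\sqrt3}\,m\bar g\,\Bigg[\sum_{j=0}^n\frac1{j!}\Big(\frac{\ln(\bar g/m)}{N}\Big)^j\Bigg]^{-1/2}(1+o(1)),\qquad \bar g^2=\frac{(N^2-1)g^2}{2\pi N},
$$

uniformly in $N\ge n+2$. The four-body sector therefore already invalidates the usual law $M^2\propto mg$, and each further sector changes the leading behavior again.

## I. INTRODUCTION

The light front Tamm-Dancoff (LFTD) method [1] treats a relativistic bound state by restricting the Hamiltonian to states with a bounded number of constituents. Its standard testing ground is the two dimensional QCD of 't Hooft [2]. One quark-antiquark pair suffices there when the number of colors $N$ is infinite. At finite $N$ all Fock sectors are coupled.

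Abe, Aubrecht and Tanaka [3] kept the two-body and four-body sectors. From a power series for the wavefunction they estimated $M\simeq\sqrt6\,m$, and they found the four-body correction to be below 10%. The two-body equation is in fact known to give $M^2\simeq(2\pi/\sqrt3)m\bar g$ at small $m$ [2,4]. Numerical and $1/N$ studies have found only modest corrections from the higher sectors [5–7]. Bosonization, on the other hand, predicts a different power, $M^2\propto m^{2N/(2N-1)}$ [8].

In this paper we determine the small-mass law of each truncation, including its coefficient, without restricting the form of the wavefunction. For the $SU(3)$ theory with two-body and four-body states, the case considered in Ref. [3], it is

$$
M^2=4\sqrt{\frac\pi3}\;\frac{mg}{\sqrt{\ln(g/m)}}\,(1+o(1)). \tag{1.1}
$$

The logarithm arises because a quark of small momentum can lower its interaction energy by emitting still softer mesons. These are available over a range $\ln(\bar g/m)$ of logarithmic momentum.

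## II. MESONS IN THE TRUNCATED THEORY

### A. The bound state problem

We set the total light front momentum and $\bar g$ equal to 1, and omit the overall momentum delta function from norms. Let $\psi(p)=b(p)$ for $p>0$ and $\psi(p)=d^\dagger(-p)$ for $p<0$, with canonical anticommutators. The color current that removes momentum $k>0$ is

$$
J^a(k)=\int_{-\infty}^\infty dp\,\psi^\dagger(p)T^a\psi(p+k). \tag{2.1}
$$

On color singlets the mass-squared operator has the quadratic form

$$
H(\Psi)=m^2T(\Psi)+V(\Psi),\qquad V(\Psi)=\frac{2N}{N^2-1}\int_0^1\frac{dk}{k^2}\sum_a\|J^a(k)\Psi\|^2, \tag{2.2}
$$

where $T$ is the expectation value of $\sum1/p$ over all partons. This is the standard Hamiltonian [6,7], including the self energy.

We define $M_n^2$ as the infimum of $H(\Psi)/\|\Psi\|^2$ over singlets of baryon number zero with at most $n+1$ pairs. All interactions within this space are retained. This includes those inside the four-body sector, which the equations of Ref. [3] omit. Put

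$$
L=\ln\frac1m,\quad \ell=\sqrt L,\quad D=\frac{\pi^2}3,\quad e_n=\sum_{j=0}^n\frac{(L/N)^j}{j!},\quad \mu_n^2=2m\sqrt{\frac D{e_n}}. \tag{2.3}
$$

**Theorem.** *Fix $n\ge0$ and let $m\to0$. Then*

*(a) $M_n^2\le(1+o(1))\mu_n^2$, uniformly in $N\ge2$;*

*(b) $M_n^2\ge(1-o(1))\mu_n^2$, uniformly in $N\ge n+2$.*

Part (a) is proved in this section and part (b) in Sec. III. Constants $C$ and estimates $o(\cdot)$ may depend on $n$. Unless we fix $N$, they are uniform in $N$. We often use $L^Ce^{-c\ell}\to0$ for $c>0$.

For a pair of momenta $X=(x,y)$, let $\mathcal P(X)=b^\dagger(x)\cdot d^\dagger(y)$ and $\mathcal P^a(X)=b^\dagger(x)T^ad^\dagger(y)$. Every state under consideration can be written as

$$
\Psi=N^{-1/2}\sum_{j=0}^n\frac1{(j+1)!}\int A_j(X_0,\dots,X_j)\,\mathcal P(X_0)\cdots\mathcal P(X_j)|0\rangle, \tag{2.4}
$$

with $A_j$ symmetric in the pairs. We put $A_j=0$ for $j>n$.

The current either lowers the momentum of one parton or annihilates a quark and an antiquark. These two must belong to different pairs, because ${\rm tr}\,T^a=0$. Hence

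$$
J^a(k)\Psi=N^{-1/2}\sum_j\frac1{j!}\int G_j(k;X_0;Z)\,\mathcal P^a(X_0)\mathcal P(X_1)\cdots\mathcal P(X_j)|0\rangle, \tag{2.5}
$$

where $Z=(X_1,\dots,X_j)$ and

$$
\begin{aligned}
G_j(k;(x,y);Z)={}&A_j((x+k,y),Z)-A_j((x,y+k),Z)\\
&-\int_0^kdz\,A_{j+1}((x,z),(k-z,y),Z).
\end{aligned}\tag{2.6}
$$

We call $X_0=(x,y)$ the active pair and the others spectators.

If interference between different color pairings is dropped, then $\|\Psi\|^2$, $T$ and $V$ become the sums over $j$ of the *diagonal forms*

$$
\begin{gathered}
\nu_j=\frac{N^j}{(j+1)!}\int|A_j|^2,\qquad
T_j=\frac{N^j}{j!}\int\Big(\frac1x+\frac1y\Big)|A_j|^2,\\
V_j=\frac{N^j}{j!}\int\frac{dk}{k^2}\int|G_j|^2 .
\end{gathered}\tag{2.7}
$$

For $j=0$ there is no interference. We write $E=\sum_j(m^2T_j+V_j)$.

The *mirror image* of a state is obtained by exchanging $x$ and $y$ in every pair and multiplying $A_j$ by $(-1)^j$. This is charge conjugation up to a sign, and it preserves all the forms above.

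**Lemma 1.** *Each of $\|\Psi\|^2$, $T$ and $V$ is at most $C$ times its diagonal form. For $N\ge n+2$ it is also at least $C^{-1}$ times that form. Both constants can be taken to approach 1 as $N\to\infty$.*

*Proof.* At fixed parton momenta we are comparing a finite Gram matrix of color tensors with its diagonal. There is one tensor for each pairing and, in the case of $V$, each choice of active pair. The normalized off-diagonal entries are at most $1/N$ in modulus. It remains to show that the tensors are independent when $N\ge j+2$.

Give the antiquarks the colors $1,\dots,j+1$. For a chosen tensor in Eq. (2.5), give each spectator quark the color of its partner, and give the active quark the color $j+2$. Only the chosen tensor has such a component. For Eq. (2.4), give every quark the color of its partner. ∎

The comparison is pointwise in the momenta, so it also applies to separate pieces of $G_j$.

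Finally, for $x<p$, $t=\ln p$ and $\tau=\ln(p/x)$, we note that

$$
\frac{dx\,dp}{(p-x)^2}=\kappa(\tau)\,d\tau\,dt,\qquad \kappa(\tau)=\frac1{4\sinh^2(\tau/2)},\qquad\int_0^\infty\tau^2\kappa\,d\tau=D. \tag{2.8}
$$

### B. The trial state

The $U(1)$ current

$$
J^\dagger(q)=\int_0^\infty dp\,[b^\dagger(p+q)\cdot b(p)-d^\dagger(p+q)\cdot d(p)]+\int_0^qdx\,\mathcal P(x,q-x)
$$

commutes with $J^a(k)$. Thus $|\mathbf q\rangle=J^\dagger(q_1)\cdots J^\dagger(q_j)|0\rangle$ is annihilated by $J^a(k)$. These are the well known massless states of the $m=0$ theory [6,9].

Commuting the one-body terms to the right gives a sum over partitions of $\{1,\dots,j\}$ into blocks $I$:

$$
|\mathbf q\rangle=\sum_{\rm partitions}\prod_I\int dx\,f_I(x)\,\mathcal P(x,q_I-x)|0\rangle,\qquad f_I=-\prod_{i\in I}(S_{q_i}-1)\,\theta . \tag{2.9}
$$

Here $q_I=\sum_{i\in I}q_i$, $\theta$ is the step function, and $S_qf(x)=f(x-q)$. The function $f_I$ is a signed sum of $2^{|I|-1}$ translates of the indicator of $(0,\min_Iq_i)$. Therefore

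$$
|f_I|\le C,\qquad\int|f_I|^2\le C\min_Iq_i. \tag{2.10}
$$

Let $u=\sum q_i$. For $r>0$ with $u+r<1/4$, define

$$
\Phi(\mathbf q,r)=\int_{-\infty}^rdp\;\psi^\dagger(p)\cdot d^\dagger(1-u-p)\,|\mathbf q\rangle . \tag{2.11}
$$

For $k<1/2$, the commutators of $J^a(k)$ with the two fields cancel except near the upper limit:

$$
J^a(k)\Phi=-\int_{r-k}^rdp\;\psi^\dagger(p)T^ad^\dagger(1-u-k-p)\,|\mathbf q\rangle . \tag{2.12}
$$

In both formulas the part $p>0$ adds a pair containing a hard antiquark. The part $p<0$ replaces the antiquark of one block by the hard antiquark, with a minus sign. We call that block *marked*. In particular, $\Phi$ contains at most $j+1$ pairs.

Fix $\delta>0$; constants in the rest of this section may depend on it. By approximating $e^s$, choose a nondecreasing Lipschitz function $F$ that vanishes for large negative $s$, equals 1 for $s\ge0$, and satisfies $\int_{-\infty}^0(F^2+F'^2)\le1+\delta$. Put

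$$
\varphi(s)=F(\beta(s+3L)),\qquad\beta=m\sqrt{e_n/D},\qquad h=\varphi' .
$$

Then $\|h\|^2\le mL^C$ and

$$
m^2\int_{-\infty}^0\varphi^2\,ds+\frac D{e_n}\|h\|^2\le\tfrac12(1+\delta+o(1))\,\mu_n^2 . \tag{2.13}
$$

Write $s_i=\ln q_i$ and $s_{j+1}=\ln r$. Let $\rho_j=h(s_1)/v_j$ on the region

$$
s_{i+1}-s_i\ge\ell\quad(1\le i\le j),\qquad s_{j+1}-s_1\le L-\ell, \tag{2.14}
$$

and let $\rho_j=0$ elsewhere. With $v_j=(L-(j+1)\ell)^j/j!$ this is a probability density. On its support $u<r\le m^2$. Our trial state, before a final endpoint regularization, is

$$
\begin{gathered}
\Psi=N^{-1/2}\big[J^\dagger(1)|0\rangle+\Xi+\text{mirror image of }\Xi\big],\\
\Xi=\sum_{j=0}^n(-1)^{j+1}c_j\int d^{j+1}s\,\rho_j\,\Phi(\mathbf q,r),\qquad c_j=\frac{(L/N)^j}{j!\,e_n}.
\end{gathered}\tag{2.15}
$$

We have $\sum c_j=1$ and $N^jc_j^2\le L^j$. The latter bound makes the following estimates uniform in $N$.

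### C. Its energy

*Interaction energy.* The first term of Eq. (2.15) is annihilated by the color current. Consider $J^a(k)\Xi$ for $k<1/2$.

The main terms are those with only one-element blocks, none of them marked. Their amplitudes are

$$
\pm\frac{c_j}{q_1\cdots q_j}\int_{\ln x}^{\ln(x+k)}\rho_j\,ds_{j+1}. \tag{2.16}
$$

The internal momentum of a spectator integrates to $q_i$. By Eq. (2.8) and the Schwarz inequality, the diagonal form of these terms is at most

$$
D\sum_jc_j^2N^j\int\rho_j^2=D\|h\|^2\sum_j\frac{c_j^2N^j}{v_j}=(1+o(1))\frac D{e_n}\|h\|^2. \tag{2.17}
$$

To control interference, remove from Eq. (2.16) the part in which $x<e^{-\ell/3}r$, or in which a member of the $i$th spectator has momentum below $e^{-\ell/3}q_i$. The removed part has diagonal form at most $mL^Ce^{-\ell/3}$. In what remains, quarks and antiquarks are paired in order of increasing momentum, and the last pair is active. Only one color tensor then occurs at given momenta, so there is no interference.

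The other terms are small. The momentum delta function of each unmarked block fixes its largest $q_i$. After applying the Schwarz inequality to the remaining $s_i$, each such block contributes a factor $\int|f_I|^2/\max_Iq_i\le C$ to the squared norm. There are two cases.

1. No block is marked, but some block has two or more elements. Its factor is at most $Ce^{-\ell}$, by Eq. (2.10). The remaining $s_i$ with $i\le j$ range over intervals of length at most $L$, and $s_{j+1}$ is treated as in Eq. (2.17).

2. A block is marked. Then $x<u\le2e^{-\ell}r$ and $k>r$. The remaining $s_i$ range over a volume at most $C(L+\ln(k/x))^{j+1}$. The active pair therefore contributes at most
$$
C\int_r^\infty\frac{dk}{k^2}\int_0^udx\,\Big(L+\ln\frac kx\Big)^{j+1}\le L^Ce^{-\ell}.
$$

In both cases the diagonal form is at most $L^Ce^{-\ell}\|h\|^2=o(\mu_n^2)$.

The mirror image makes an equal contribution. The two contributions are orthogonal, since their hard partons are of different kinds.

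For $k>1/2$, Eq. (2.6) bounds the contribution by $C$ times the diagonal squared norm of $N^{-1/2}\Xi$. The two-body part of this state is bounded and supported on $x<m^2$. In its other parts the quark paired with the hard antiquark also has $x<m^2$. The counting above bounds the squared norm by $m^2L^C$. Lemma 1 now gives

$$
V(\Psi)\le\frac{2D}{e_n}\|h\|^2+o(\mu_n^2). \tag{2.18}
$$

*Mass term.* The two-body amplitude of $(-1)^{j+1}\Phi$ is bounded, equals $-1$ for $x<e^{s_1}$, and vanishes for $x>e^{s_1+L}$. Thus for $x<1/2$

$$
A_0(x,1-x)=\varphi(\ln x)+O\Big(\int_{\ln x-L}^{\ln x}h\,ds\Big).
$$

The error has norm at most $CL\|h\|$ in $L^2(dx/x)$. It follows that

$$
m^2T_0\le2m^2\int_{-\infty}^0\varphi^2\,ds+o(\mu_n^2). \tag{2.19}
$$

The higher amplitudes do not yet vanish at zero parton momentum. We therefore multiply all amplitudes by one factor

$$
\chi(p)=\min\{1,(p/p_0)^{m/L}\},\qquad p_0=e^{-L/m},
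$$

for each parton. Note that $\int_0^1\chi^2dp/p\le2L/m$.

Every term with more than one pair contains an unmarked block, so all its remaining $s_i$ range over intervals of length at most $2L$. We apply the Schwarz inequality as before. Inserting $\chi(p)^2/p$ for a parton in an unmarked block gives a factor at most $C(r/q_1)L/m$, where $r$ comes from the quark paired with the hard antiquark. Inserting it for either of those last two partons gives at most $CL/m$. Since $r/q_1\le e^{-\ell}/m$,

$$
m^2\sum_{j\ge1}T_j\le L^Ce^{-\ell}\|h\|^2=o(\mu_n^2). \tag{2.20}
$$

*Effect of the regulator on $V$.* In Eq. (2.6) the regulator multiplies $G_j$ by $\prod\chi\le1$, which cannot increase $V$. It also produces two kinds of extra terms.

Those from the shifts are controlled by $1-\chi(x)/\chi(p)\le(m/L)\ln(p/x)$ for $x<p$. This gives

$$
\int_0^pdx\,\frac{(\chi(p)-\chi(x))^2}{(p-x)^2}\le\frac{Dm^2}{L^2}\,\frac{\chi(p)^2}p .
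$$

Their diagonal form is thus at most $CL^{-2}m^2\sum T_j=o(\mu_n^2)$.

Those from the integral in Eq. (2.6) are bounded by $2\min(k,p_0)\sup|A_{j+1}|$. All $q_i$ exceed $e^{-C/m}$, so $N^{j/2}\sup|A_j|\le e^{C/m}$. Their diagonal form is at most $p_0e^{C/m}=o(\mu_n^2)$.

The regulated state has norm at least $1-o(1)$, because $A_0=1$ for $m^2<x<1-m^2$. Equations (2.13) and (2.18)–(2.20) give $M_n^2\le(1+\delta+o(1))\mu_n^2$. Since $\delta$ is arbitrary, part (a) follows.

## III. VALIDITY OF THE TRIAL STATE

We now show that no state does better at leading order. Let $N\ge n+2$, and take arbitrary amplitudes with $E<\infty$. All estimates are uniform in the amplitudes. We use induction on $n$. For $n=0$, every term involving spectators is absent and no induction hypothesis is needed.

### A. The cost of a soft pair

Fix $i$ spectators $Z$ and put $A'_j=A_{i+j}(\,\cdot\,,Z)$. By Eq. (2.6), the corresponding $G'_j$ is $G_{i+j}$ with these spectators fixed. The family $A'$ has some total momentum $Q\le1$. Replacing $A'_j(X)$ by $Q^jA'_j(QX)$ restores unit momentum, leaves $E[A']$ unchanged, and divides the squared norms by $Q$. Moreover, $N^i\int E[A']\,dZ\le CE$.

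For $i\ge1$ we may apply part (b) for $n-1$, together with Lemma 1, to $A'$. Integrating over $Z$ and using the symmetry of $A_i$ gives

$$
N^i\int\frac{|A_i|^2}q\le\frac{CE}{\mu_{n-1}^2}\qquad(i\ge1), \tag{3.1}
$$

where $q$ is the total momentum of any one pair. Since $(L/N)e_{n-1}\le ne_n$, we have $\mu_n^2/\mu_{n-1}^2\le\min\{1,\sqrt{nN/L}\}$. In particular,

$$
\mu_n^2\int\frac{|A_i|^2}q=o(E)\qquad(i\ge1). \tag{3.2}
$$

### B. An exact identity

For labeled spectators $Z=(X_1,\dots,X_j)$, let $q_i=x_i+y_i$, $u_i=q_1+\dots+q_i$ and $u_0=0$. We abbreviate $A_j((p,1-u_j-p),Z)$ by $A_j(p;Z)$, and put $w=u_j+p$. Define

$$
K_j(x,p;Z)=G_j(p-x;(x,1-w);Z),\qquad\gamma_j(p;Z)=\frac1p\int_0^pK_j\,dx . \tag{3.3}
$$

The average over $x$ is suggested by the Knizhnik–Zamolodchikov relation [10], although we do not use that relation. The Schwarz inequality gives

$$
\|\gamma_j\|^2\equiv\int|\gamma_j|^2\,\frac{dp}p\,dZ\le\frac13\int\frac{|K_j|^2}{(p-x)^2}\,dx\,dp\,dZ\le\frac{CE}{N^j}. \tag{3.4}
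$$

For $\epsilon>0$ and $0<r\le1$, let $\Pi_j=\prod_{i=1}^j(\epsilon+u_i)$ and

$$
\alpha_j=\int\frac{(\epsilon+u_j)A_j}{(\epsilon+w)^2\,\Pi_j},\qquad
B_j=\int\frac{A_j}{(\epsilon+r)\,\Pi_j},\qquad
\Gamma_j=\int\frac{p\,\gamma_j}{(\epsilon+w)^2\,\Pi_j}. \tag{3.5}
$$

Each integral has the measure $dp\,dZ$ and is restricted to $w<r$.

Insert Eq. (2.6) in $\Gamma_j$. Its first two terms give $A_j(p;Z)/\Pi_j$ the coefficient

$$
\frac p{(\epsilon+w)^2}-\int_w^r\frac{dw'}{(\epsilon+w')^2}=\frac1{\epsilon+r}-\frac{\epsilon+u_j}{(\epsilon+w)^2}.
$$

In the third term we regard $(x,z)$ as a new spectator $X_{j+1}$. This leaves $w$ unchanged and gives $-\alpha_{j+1}$. Thus $\Gamma_j=B_j-\alpha_j-\alpha_{j+1}$. Since $\alpha_{n+1}=0$,

$$
\int_0^r\frac{\epsilon A_0(p)}{(\epsilon+p)^2}\,dp=\sum_{j=0}^n(-1)^j(B_j-\Gamma_j). \tag{3.6}
$$

### C. A bound on the two-body probability

Let $\alpha(\epsilon)$ denote the left side of Eq. (3.6) at $r=1$. Put $T^+=\int|A_0(p)|^2dp/p$. Norms of functions of $\epsilon$ will be taken with the measure $d\epsilon/\epsilon$ on $0<\epsilon<m^3$. Young's inequality gives $\|\alpha\|^2\le T^+$, and hence

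$$
|\alpha(m^3)|^2\le2\sqrt{T^+}\;\|\epsilon\alpha'\| . \tag{3.7}
$$

*The left side of Eq. (3.7).* Take $r=1$ and $\epsilon=m^3$ in Eq. (3.6). The Schwarz inequality gives $|\Gamma_j|^2\le CL^{j+1}E$. For $j\ge1$ it also gives

$$
|B_j|^2\le\int\frac{|A_j|^2}{q_1}\times\int_{0<u_1<\dots<u_j<1}du_1\prod_{i=2}^j\frac{du_i}{u_i}=\int\frac{|A_j|^2}{q_1}.
$$

The remaining term is $B_0=\bar A/(1+m^3)$, where $\bar A=\int A_0\,dp$. By Eq. (2.6),

$$
\nu_0-|\bar A|^2=\int_{x<p}|A_0(p)-A_0(x)|^2\le2V_0+2\int|A_1|^2 .
$$

Using Eq. (3.2) and $\nu_0\le E/m^2$, we conclude that

$$
\mu_n\sqrt{\nu_0}\le\mu_n|\alpha(m^3)|+o(\sqrt E). \tag{3.8}
$$

*The right side of Eq. (3.7).* Apply $-\epsilon\partial_\epsilon$ to Eq. (3.6) at fixed $r$, and afterwards set $r=\epsilon e^{L+\ell}$. We denote this operation by a dot. Note that $r<m$.

The term $\dot B_0$ and the part of $\epsilon\alpha'$ with $p>r$ are bounded by

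$$
\frac\epsilon{r^2}\int_0^r|A_0|\,dp\qquad\text{and}\qquad\epsilon\int_r^1\frac{|A_0|}{p^2}\,dp,
$$

respectively. By Young's inequality, each has norm at most $e^{-L-\ell}\sqrt{T^+}\le e^{-\ell}\sqrt E$.

For $j\ge1$ we use the weight $\omega=\epsilon q_1/(\epsilon+q_1)^2$, which satisfies $\int_0^\infty\omega\,d\epsilon/\epsilon=1$. Differentiation multiplies the integrand of $B_j$ by at most $(j+1)\epsilon/(\epsilon+q_1)$. Therefore

$$
|\dot B_j|^2\le C\,\frac\epsilon r\,\ln^j\!\Big(1+\frac r\epsilon\Big)\int\omega\,\frac{|A_j|^2}{q_1}.
$$

Equation (3.1) gives $\|\dot B_j\|^2\le L^Ce^{-\ell}E=o(E)$.

The integrand of $\Gamma_j$ is multiplied by

$$
\sigma=\frac{2\epsilon}{\epsilon+w}+\sum_{i=1}^j\frac\epsilon{\epsilon+u_i}.
$$

For $j\ge1$ we obtain $|\dot\Gamma_j|^2\le I_j\int_{w<r}\omega|\gamma_j|^2(dp/p)\,dZ$, where

$$
I_j=\int_{w<r}\Bigg\{\Big[\frac{\sigma(\epsilon+q_1)}\epsilon\Big]^2\Big(\frac p{\epsilon+w}\Big)^4\prod_{i=2}^j\Big(\frac{q_i}{\epsilon+u_i}\Big)^2\Bigg\}\frac{\epsilon\,dq_1}{(\epsilon+q_1)^2}\,\frac{dp}p\prod_{i=2}^j\frac{dq_i}{q_i}. \tag{3.9}
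$$

By scaling, $I_j$ does not depend on $\epsilon$. Put $q_i=\epsilon e^{L\xi_i}$ for $i\ge2$ and $p=\epsilon e^{L\xi_{j+1}}$, keeping $q_1/\epsilon$ fixed. The expression in braces, restricted to $w<r$, tends almost everywhere to the indicator of

$$
0<\xi_2<\dots<\xi_{j+1}<1 .
$$

It is supported on $\xi_i<2$ and bounded by $(j+2)^2\prod\min(1,e^{2\xi_i})$. Dominated convergence gives $I_j=(1+o(1))L^j/j!$. It also shows that only $o(L^j)$ comes from outside the region

$$
\Omega_j:\qquad q_{i+1}\ge e^\ell q_i\quad(i<j),\qquad e^\ell q_j\le p\le m .
$$

Applying the Schwarz inequality separately inside and outside $\Omega_j$, we find

$$
\|\dot\Gamma_j\|\le\sqrt{L^j/j!}\;\big(\|\gamma_j\|_{\Omega_j}+o(1)\|\gamma_j\|\big). \tag{3.10}
$$

This also holds for $j=0$, with $\Omega_0=\{p\le m\}$. In that case it is Young's inequality for the kernel $2\epsilon p^2/(\epsilon+p)^3$, which has unit integral against $dp/p$.

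Equation (3.4) would now give the desired bound with 3 in place of $\pi^2/3$. The exact coefficient requires a sharper estimate. Let $W_j^+$ be the part of $V_j$ from the region where, with spectators labeled by increasing momentum,

$$
q_{i+1}\ge e^\ell q_i\quad(i<j),\qquad x,k\ge e^{\ell/3}q_j,\qquad x+k\le\sqrt m . \tag{3.11}
$$

For $j=0$ only the last condition is imposed. Let $W_j^-$ come from the mirror region, which is disjoint from this one, and put $W_j=W_j^++W_j^-$. The following two lemmas are proved in the Appendix.

**Lemma 2.** *With $V_{n+1}=0$,*

$$
\sqrt{DN^j}\,\|\gamma_j\|_{\Omega_j}\le\sqrt{W_j^+}+o(\sqrt E)+o(\ell)\sqrt{V_{j+1}/N}.
$$

**Lemma 3.** $W_n\le V(\Psi)+o(E)$.

We insert Lemma 2 in Eq. (3.10). Its last term is harmless, because $(L/N)^{j/2}\ell/\sqrt N\le C\sqrt{e_n}$ for $j<n$. Thus

$$
\|\epsilon\alpha'\|\le\sum_{j=0}^n\Big[\frac{(L/N)^j}{j!}\,\frac{W_j^+}D\Big]^{1/2}+o(\sqrt{e_nE}). \tag{3.12}
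$$

The sum is at most $(e_n\sum_jW_j^+/D)^{1/2}$. Equations (3.7) and (3.8) then give

$$
\mu_n^2\nu_0\le4m\Big(T^+\sum_jW_j^+\Big)^{1/2}+o(E)\le2\Big(m^2T^++\sum_jW_j^+\Big)+o(E).
$$

Averaging this with the same inequality for the mirror image, we arrive at

$$
\mu_n^2\nu_0\le m^2T_0+\sum_{j=0}^nW_j+o(E). \tag{3.13}
$$

### D. The higher sectors

To prove uniformity in $N$, it is enough to treat sequences $m\to0$ along which $N$ is constant or tends to infinity. Every sequence has a subsequence of one of these kinds.

*$N$ constant.* The terms with $j<n$ in Eq. (3.12) are $o(\sqrt{e_nE})$. Hence Eq. (3.13) holds with $W_n$ alone in place of the sum. By Eq. (3.2) and Lemma 1, $\mu_n^2\|\Psi\|^2=\mu_n^2\nu_0+o(E)$. Lemmas 3 and 1 now give

$$
\mu_n^2\|\Psi\|^2\le m^2T_0+V(\Psi)+o(E)\le(1+o(1))H(\Psi).
$$

*$N\to\infty$.* For each $i=0,\dots,n$, fix $i$ spectators whose momenta all exceed $\sqrt m$. Apply Eq. (3.13) to the rescaled family $A'$ of Sec. III A. Then multiply by $N^i/i!$ and integrate over the fixed spectators.

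By Eq. (3.1), the part of $\nu_i$ with a pair softer than $\sqrt m$ is at most $C\sqrt m\,E/\mu_{n-1}^2$. The left side is therefore at least $\mu_n^2\nu_i-o(E)$.

On the right side, the mass term is at most $m^2T_i$. The term $W_j$ becomes a part of $V_{i+j}$ in which exactly $i$ spectators have momentum above $\sqrt m$. The factor $1/(i!\,j!)$ accounts for the choice of these among the $i+j$ spectators. These parts are disjoint for different $i$, so summing over $i$ gives

$$
\mu_n^2\sum_i\nu_i\le(1+o(1))E .
$$

By the last statement of Lemma 1, this implies $\mu_n^2\|\Psi\|^2\le(1+o(1))H(\Psi)$.

This completes the induction and the proof of the theorem. ∎

## IV. COMPARISON TO OTHER CALCULATIONS

We restore $\bar g$, so that $L=\ln(\bar g/m)$. For $n=0$, or for $N\gg L$, the theorem reduces to the known result [2,4]

$$
M^2\simeq\frac{2\pi}{\sqrt3}\,m\bar g . \tag{4.1}
$$

Much finer information is available for the $N=\infty$ equation [11,12], but that equation contains no higher Fock sectors.

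At fixed $N\ge n+2$ we obtain instead

$$
M_n^2=\frac{2\pi}{\sqrt3}\,\sqrt{n!\,N^n}\;\frac{m\bar g}{L^{n/2}}\,(1+o(1)). \tag{4.2}
$$

Equation (1.1) is the case $n=1$, $N=3$. Since $M_n/m\to\infty$, the relation $M\simeq\sqrt6\,m$ of Ref. [3] does not hold at small mass. Since $M_1/M_0\to0$, the four-body sector is not a small correction in this limit. This is so even though the probability of the higher sectors tends to zero, by Eq. (3.2).

Sugihara, Matsuzaki and Yahiro [5] included four-body states numerically and found Eq. (4.1) to describe their results well. Anand, Fitzpatrick, Katz and Xin [6] included more sectors, and for $N=3$ they found a change of several percent in the lowest eigenvalue. Such calculations in a finite basis give upper bounds, so they do not contradict Eq. (4.2). The state (2.15) correlates partons at widely separated small momenta, which may explain why a small basis misses the effect. Our result is asymptotic, and we do not assign it an accuracy at any particular $m/g$.

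Kochergin [7] argued that the $1/N$ corrections to the lowest squared mass scale like $m$ and therefore remain subleading. The theorem shows that this is not true uniformly in $m$: the relevant parameter is $L/N$. That the chiral and large $N$ limits need not commute was pointed out by Zhitnitsky [13] in connection with the condensate.

Part (a) also applies to the untruncated Hamiltonian, whose lowest meson mass $M$ is at most $M_n$ for every $n$. For each fixed $N\ge2$,

$$
\frac{M^2}{m\bar g}=o(L^{-a})\qquad\text{for every }a>0 . \tag{4.3}
$$

Finally, let $m\to0$ and $N\to\infty$ with $L/N\to\lambda$. The theorem gives

$$
\frac{M_n^2}{m\bar g}\longrightarrow\frac{2\pi}{\sqrt3}\Big(\sum_{j=0}^n\frac{\lambda^j}{j!}\Big)^{-1/2}, \tag{4.4}
$$

and the right side decreases to $(2\pi/\sqrt3)e^{-\lambda/2}$ as $n\to\infty$. In the sine-Gordon description [6,8] the mass perturbation has dimension $1/N$, so that $M^2/m\bar g\propto(m/\bar g)^{1/(2N-1)}$. This power tends to the same factor $e^{-\lambda/2}$. Bosonization was not used in the proof, so the agreement is an independent check.

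## V. SUMMARY AND CONCLUSIONS

We have found the leading small-mass behavior of the ground state in the LFTD truncation to $n+1$ pairs, for all $N\ge n+2$. The two-body value of $M^2$ is divided by the square root of the first $n+1$ terms of the exponential series in $N^{-1}\ln(\bar g/m)$. The upper bound comes from dressing a soft quark with softer mesons. The matching lower bound comes from the exact identity (3.6).

Each additional pair supplies one more term of the series. At fixed $N$ the truncations covered by the theorem give powers of a logarithm. In the limit (4.4) they converge to the mass dependence predicted by bosonization.

For $N<n+2$, and for the untruncated Hamiltonian, we have proved only upper bounds. In particular, we have not derived the exact exponent $2N/(2N-1)$ at fixed $N$.

## APPENDIX. PROOFS OF LEMMAS 2 AND 3

### Proof of Lemma 2

Fix $Z$, put $Q=1-u_j$, and drop the arguments $j$ and $Z$ from $K$ and $\gamma$. We first show that $K(x,p)$ is nearly a difference $f(p)-f(x)$.

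For $x<z<p$ let $\Delta(x,z,p)=K(x,p)-K(x,z)-K(z,p)$. Equation (2.6) gives

$$
\begin{aligned}
\Delta={}&-\int_x^zds\;G_{j+1}\big(p-z;(z-s,Q-p);(x,s-x),Z\big)\\
&+\int_z^pds\;G_{j+1}\big(z-x;(x,s-z);(p-s,Q-p),Z\big).
\end{aligned}\tag{A.1}
$$

Indeed, the $A_{j+1}$ terms on the two sides agree, and the two $A_{j+2}$ terms on the right cancel. The momentum transfers and integration ranges are all at most $p$. The Schwarz inequality therefore yields

$$
N^j\int\frac{|\Delta|^2}{p^3}\,dx\,dz\,dp\,dZ\le\frac{CV_{j+1}}N. \tag{A.2}
$$

Let $Y$ satisfy $pY'=\gamma$, and put $f=Y+\gamma=(pY)'$. Since $\gamma\in L^2(dp/p)$, we have $pY\to0$ as $p\to0$. The mean of $f$ over $(0,p)$ is thus $Y(p)$. Consequently the remainder

$$
R(x,p)=K(x,p)-f(p)+f(x)
$$

has zero mean over $0<x<p$.

Put $U(z,p)=\int_0^z\Delta\,dx$. Then $U=\int_0^zR(x,p)\,dx-zR(z,p)$. Solving for $R$ with the zero mean condition gives

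$$
R(z,p)=\int_z^p\frac{U(s,p)}{s^2}\,ds-\frac{U(z,p)}z .
$$

For small $\eta>0$, restrict to $\eta\le\ln(p/z)\le1/\eta$. There both $z$ and $p-z$ are comparable to $p$, so

$$
\int_{\eta\le\ln(p/z)\le1/\eta}\frac{|R|^2}{(p-z)^2}\,dz\,dp\le C_\eta\int\frac{|\Delta|^2}{p^3}\,dx\,dz\,dp . \tag{A.3}
$$

Now regard $f$ and $\gamma$ as functions of $t=\ln p$. We need only those $Z$ for which $\Omega_j$ defines a nonempty interval in $t$. Choose $0\le\zeta(t)\le1$ equal to 1 on this interval and to 0 at distances greater than $\ell/2$ from it, with $|\zeta'|\le2/\ell$. Put $\tilde\gamma=\zeta\gamma$ and $\tilde f=\tilde\gamma+\int^t\tilde\gamma$. For $\tau\le1/\eta$,

$$
\big\|\tilde f(t)-\tilde f(t-\tau)-\zeta(t)[f(t)-f(t-\tau)]\big\|_{L^2(dt)}\le\frac{C_\eta}\ell\,\|\gamma\|_{L^2(dt)}. \tag{A.4}
$$

By Plancherel's theorem,

$$
\int_\eta^{1/\eta}\kappa(\tau)\,\|\tilde f(t)-\tilde f(t-\tau)\|^2\,d\tau\ge D_\eta\|\tilde\gamma\|^2, \tag{A.5}
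$$

where $D_\eta$ is the infimum over real $\xi$ of

$$
(1+\xi^{-2})\int_\eta^{1/\eta}4\sin^2(\xi\tau/2)\,\kappa(\tau)\,d\tau . \tag{A.6}
$$

Since $\kappa=\sum_{a\ge1}ae^{-a\tau}$, this expression increases as $\eta\to0$ to

$$
\sum_{a\ge1}\frac{2(1+\xi^2)}{a^2+\xi^2}\ge\sum_{a\ge1}\frac2{a^2}=D,
$$

with equality at $\xi=0$. The convergence is uniform for bounded $\xi$. As $|\xi|\to\infty$, the expression (A.6) tends to $2\int_\eta^{1/\eta}\kappa$, which exceeds $D$ once $\eta$ is small. By monotonicity in $\eta$, it follows that $D_\eta\to D$.

Let $\eta$ tend to zero with $m$ so slowly that $C_\eta=o(\ell)$ and $e^{1/\eta}\le L$. For $t$ in the support of $\zeta$ and $\eta\le\tau\le1/\eta$, the momenta $x=pe^{-\tau}$ and $k=p-x$ then satisfy Eq. (3.11). Combine Eqs. (A.3)–(A.5) by the triangle inequality, using Eq. (2.8), and integrate over $Z$. Equations (3.4) and (A.2) bound the two errors and give the lemma. ∎

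### Proof of Lemma 3

Put $\vartheta=e^{-\ell/4}$. Call an argument $(k;(x,y);Z)$ of $G_n$ *exceptional* if either

1. $\min(x,y)\le\vartheta k$; or
2. some spectator $(x',y')$, of total momentum $q\le\vartheta k$, has $\min(x',y')\le\vartheta q$.

We first show that exceptional arguments contribute $o(1)V_n$ to $V_n$. In the top sector Eq. (2.6) has no integral term, so $G_n$ is a difference of two values of $A_n$.

*Case 1.* At fixed $Z$, regard $A_n$ as a function $a(t)$ of the logarithm $t$ of the quark-to-antiquark momentum ratio in the active pair. The form $V_n$ is then built from

$$
\int_0^\infty\kappa(\tau)\Theta(\tau)^2\,d\tau,\qquad\Theta(\tau)=\|a(t+\tau)-a(t)\|_{L^2(dt)},
$$

where $\tau=\ln(1+k/x)+\ln(1+k/y)$. Case 1 implies $\tau\ge\ell/4$. The function $\Theta$ is subadditive, so $\Theta(\tau)^2\le C\tau^2\int_0^1\Theta^2$ for $\tau\ge1$. The contribution is therefore at most $C\ell^2e^{-\ell/4}V_n$.

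*Case 2.* Let a bar denote the mean over $0<x'<q$ at fixed $q$. The exceptional values of $x'$ have measure $2\vartheta q$, so

$$
\int_{\rm exceptional}|G_n|^2\,dx'\le4\vartheta\int_0^q|G_n|^2\,dx'+2\int_0^q|G_n-\bar G_n|^2\,dx' .
$$

The first term contributes at most $C\vartheta V_n$. In the second, $G_n-\bar G_n$ is a difference of two values of $A_n-\bar A_n$. We integrate over the active pair and use $\int_{k\ge q/\vartheta}dk/k^2\le\vartheta/q$. Next we use

$$
\frac1q\int_0^q|A_n-\bar A_n|^2\,dx'\le\int_{0<x'<p'<q}\frac{|A_n(p')-A_n(x')|^2}{(p'-x')^2}\,dx'\,dp' ,
$$

where only the quark momentum of this spectator is displayed. By the symmetry of $A_n$, the right side integrates to $n!\,N^{-n}V_n$. The second term thus also contributes at most $C\vartheta V_n$.

Now take a non-exceptional argument in the region (3.11) or its mirror image. We claim that every other pairing of the same partons, and every other choice of active pair, is exceptional.

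A different active pair contains a parton of momentum at most $q_n\le\vartheta k$, which is case 1. If the active pair is unchanged, some new spectator joins partons from old spectators $i<i'$. One of them has momentum at most $e^{-\ell}q_{i'}$, and the other has at least $\vartheta q_{i'}$. Their sum is at most $2q_n\le\vartheta k$, so this is case 2.

Restrict $V(\Psi)$ to the parton momenta just considered. At each of them exactly one color tensor has a non-exceptional coefficient. These coefficients contribute $W_n-o(E)$. By Lemma 1, all the others together have squared norm $o(E)$. The triangle inequality gives $\sqrt{V(\Psi)}\ge\sqrt{W_n}-o(\sqrt E)$, which proves the lemma. ∎
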